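\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\HD}{\mathrm{HD}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof that $\{4,4\}$-Hamming Distance is not\\ Reducible to $k$-Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fang, G\"o\"os, Harms, and Hatami proved that $\{4,4\}$-Hamming Distance, a problem of constant randomized communication cost, needs an unbounded number of deterministic queries to a $k$-Hamming Distance oracle, for every fixed $k$. We give a proof of about two pages, using only Ramsey's theorem and the sunflower lemma.

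We restrict the inputs to a grid on which each query merely tests the size of a union of small sets, one set for each coordinate where the inputs differ. A pigeonhole argument then finds a yes-input and a no-input for which all these sizes agree.
\end{abstract}

\section{Introduction}

Shared randomness lets Alice and Bob solve certain problems with a number of bits that does not grow with the length of their inputs. The best known of these \emph{constant-cost} problems are \textsc{Equality} and the following generalization.

\begin{example}[Hamming distance]
In the problem $\HD_k$, the players hold binary strings $x,y$ of the same length and must decide whether the Hamming distance $\dist(x,y)$ equals $k$. Its randomized cost is bounded in terms of $k$ alone \cite{Yao03,HSZZ06}.
\end{example}

A problem \emph{reduces} to $\HD_k$ if a deterministic protocol solves it with a constant number of calls to an $\HD_k$ oracle, made on strings of any length. Every such problem has constant cost. Fang, G\"o\"os, Harms, and Hatami \cite{FGHH25} showed that there is a constant-cost problem which reduces to no $\HD_k$. The purpose of this paper is to give a short proof of their theorem.

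\subsection{The Problem and the Theorem}

The \emph{signature} of a pair of $d\times d$ Boolean matrices is the multiset of nonzero Hamming distances between corresponding rows.

\begin{example}[$\{4,4\}$-Hamming distance \cite{FGHH25}]
In the problem $\HD_{4,4}$, each player holds a $d\times d$ Boolean matrix, and they must decide whether the signature is $\{4,4\}$. For a constant-cost protocol, they first check that exactly two rows differ. They then try a few random splits of the rows into two groups, and accept if some split has distance $4$ in each group.
\end{example}

\begin{theorem}[Main result, first proved in \cite{FGHH25}]\label{thm:main}
Fix any $k$ and $c$. For all sufficiently large $d$, no deterministic protocol making at most $c$ queries to $\HD_k$ computes $\HD_{4,4}$ on $d\times d$ matrices. This holds even under the promise that the signature is $\{4,4\}$ or $\{2,6\}$.
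\end{theorem}

\subsection{A Consequence for Hamming Distance Encodings}

The original proof rests on a theorem about codes. Given $f\colon\{2,4,6\}\to\mathbb N$, a map $E\colon\zo^d\to\zo^m$ is an \emph{$f$-code} if it sends strings at distance $s$ to strings at distance $f(s)$, for $s=2,4,6$. We do not use these codes. Instead, an observation from \cite{FGHH25} now yields that theorem as a corollary.

\begin{corollary}[\cite{FGHH25}]
If $f$-codes exist for infinitely many $d$, then $2f(4)=f(2)+f(6)$.
\end{corollary}
\begin{proof}
Let each player encode every row and concatenate the results. The resulting distance is $2f(4)$ for signature $\{4,4\}$ and $f(2)+f(6)$ for signature $\{2,6\}$. If these numbers differed, one query to $\HD_{2f(4)}$ would solve the promise problem of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Earlier Proofs and Borrowed Ideas}

The first separation among constant-cost problems was that $\HD_1$ does not reduce to \textsc{Equality} \cite{HHH23,HWZ22}. Fang, Hambardzumyan, Harms, and Hatami \cite{FHHH24} then showed that no constant-cost problem is complete. The proof of Theorem~\ref{thm:main} in \cite{FGHH25} builds on their method. It analyzes $f$-codes, extends the analysis to codes that differ between the two players, and extracts a forbidden code from a protocol. Each stage relies on making queries invariant under permutations of coordinates, through repeated Ramsey arguments and the absence of large \textsc{Greater-Than} submatrices.

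G\"o\"os, Harms, and Riazanov \cite{GHR25} later gave a much simpler separation for a different problem: deciding whether $X\oplus Y$ has rank at most $1$ over $\mathbb F_2$. They prove a polynomial lower bound against \textsc{Equality} oracles, using the $\gamma_2$-norm or blocky covers. This carries over to $\HD_k$ oracles, because one $\HD_k$ query can be simulated by logarithmically many \textsc{Equality} queries \cite{FHHH24}. Their bound is quantitatively far stronger than ours, but this route cannot give Theorem~\ref{thm:main}, since binary search solves $\HD_{4,4}$ with $O(\log d)$ \textsc{Equality} queries. The proof below treats $\HD_{4,4}$ itself and needs no prior result from communication complexity.

Several of our ideas are borrowed. Making queries invariant by Ramsey's theorem is the method of \cite{FHHH24}. From \cite{FGHH25} come the comparison of $\{4,4\}$ with $\{2,6\}$, the indicator code, sparsification by the triangle inequality, the view of output bits as attached to sets of input coordinates, and the use of sunflowers. Claim~\ref{claim:union} is a version, for two functions, of the standard argument behind the canonical Ramsey theorems \cite{ER50,Rad54}. The saving comes from working with a fixed number of coordinates over a huge alphabet and applying Ramsey's theorem to the \emph{alphabet}. We never need invariance under permutations of coordinates, and the two players' encodings are handled together.

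\section{Proof Overview}\label{sec:overview}

In Step 1 we determine what a single query can do on a suitable set of inputs. In Step 2 we fool a constant number of such queries at once.

\paragraph{Notation.}
A binary string is also regarded as the set of positions of its ones. A \emph{$k$-query} on a set $\mathcal X$ is a pair of maps $\phi,\psi\colon\mathcal X\to\zo^m$, for any $m$. It \emph{accepts} $(x,y)$ if $\dist(\phi(x),\psi(y))=k$. For a family of sets $(A_i)_{i\in I}$ and $S\subseteq I$, put $A_S\coloneqq\bigcup_{i\in S}A_i$.

For points $x,y$ of a grid $[N]^I$, let $\Delta(x,y)\coloneqq\{i\in I: x_i\ne y_i\}$, and write $x\le y$ if $x_i\le y_i$ for all~$i$. A \emph{subgrid of side $n$} is a product of $n$-element subsets of $[N]$, one for each $i\in I$. We identify it with $[n]^I$ by numbering each factor in increasing order. This preserves both $\Delta$ and $\le$.

\subsection{Step 1: Invariant Queries Count Unions}

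\begin{definition}[Invariance]
A function of pairs $(x,y)$ is \emph{invariant} on a grid if, for points $x\le y$ of that grid, its value depends only on $\Delta(x,y)$. A query is invariant if its answer is.
\end{definition}

Invariance is supplied by a standard consequence of Ramsey's theorem, proved in Section~\ref{sec:invariance}.

\begin{lemma}[Invariance lemma]\label{lem:invariance}
Fix a finite set $I$ and positive integers $C,n$. If $N$ is large enough, then every colouring of $[N]^I\times[N]^I$ with $C$ colours is invariant on some subgrid of side $n$.
\end{lemma}

\begin{example}[Indicator codes]
The \emph{indicator code} assigns a different unit vector to each symbol of an alphabet, so that distinct symbols are at distance $2$. Fix sets $T_1,T_2,\dots,T_s\subseteq I$. Let $\phi(x)=\psi(x)$ be the concatenation of the indicator codes of the restrictions $x|_{T_a}$, each regarded as one symbol. Then $\dist(\phi(x),\psi(y))=2|A_{\Delta(x,y)}|$, where $A_i=\{a: i\in T_a\}$.
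\end{example}

In Section~\ref{sec:structure} we show that every invariant query behaves like this example: it tests the size of $A_{\Delta(x,y)}$, for some small sets $A_i$.

\subsection{Step 2: Fooling the Unions}

Let $I$ be the set of cells of a table. Writing each entry of $x\in[N]^I$ in the indicator code gives an input to $\HD_{4,4}$. Suppose that $\Delta(x,y)$ consists of four cells in two rows. The signature is $\{4,4\}$ if they are split as $2+2$, and $\{2,6\}$ if they are split as $1+3$.

In Section~\ref{sec:separation} we use a sunflower to find two rows and four columns where each $A_i$ consists of a part determined by its row and a part of fixed size that is private to its column. Taking one cell from each column, the two splits then give unions of the same size.

\section{The Structure of Invariant Queries}\label{sec:structure}

\begin{lemma}[Structure lemma]\label{lem:structure}
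For every $k$ and every finite set $I$ there is $n\ge4$ with the following property. For every invariant $k$-query on $[n]^I$ there are sets $(A_i)_{i\in I}$, each of size at most $k+1$, and a number $t$, such that for all $x\le y$,
\[
\text{the query accepts }(x,y)\quad\iff\quad |A_{\Delta(x,y)}|=t .
\]
\end{lemma}

The rest of this section proves the lemma. Let $(\phi,\psi)$ be the query. Call $S\subseteq I$ \emph{accepted} if the query accepts the pairs $x\le y$ with $\Delta(x,y)=S$. If no set is accepted, take all $A_i$ empty and $t=1$. Otherwise let $J$ be the union of the accepted sets, and let
\[
G\coloneqq\bigl\{x\in\{2,\dots,n-1\}^I : x_i=2\text{ for all }i\notin J\bigr\},
\]
which is a copy of the grid $[n-2]^J$.

\subsection{Sparsification}

\begin{claim}\label{claim:sparse}
All strings in $\phi(G)\cup\psi(G)$ are within distance $r\coloneqq 2k|I|+k$ of $z\coloneqq\phi(2,\dots,2)$.
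\end{claim}
\begin{proof}
Suppose $x,x'\in G$ differ in a single coordinate. This coordinate is in $J$, so it lies in an accepted set $S$. Replacing the entries in $S$ by $n$ turns both $x$ and $x'$ into the same point $y$. The query accepts $(x,y)$ and $(x',y)$, so $\dist(\phi(x),\phi(x'))\le2k$. Replacing these entries by $1$ instead gives a point $w$ such that $(w,x)$ and $(w,x')$ are accepted, so $\dist(\psi(x),\psi(x'))\le2k$.

Hence $\phi(G)$ and $\psi(G)$ each have diameter at most $2k|I|$. Finally, $z$ belongs to $\phi(G)$, and it is at distance $k$ from $\psi(y')$, where $y'\in G$ equals $3$ on some accepted set and $2$ elsewhere.
\end{proof}

Adding $z$ modulo $2$ to all values of $\phi$ and $\psi$ changes no distances. We may therefore assume that the sets $\phi(x)$ and $\psi(x)$ have at most $r$ elements for every $x\in G$.

\subsection{Counting Common Elements}

For $x,y\in G$, call $(a,b)\in[r]^2$ a \emph{match} if the $a$-th smallest element of $\phi(x)$ and the $b$-th smallest element of $\psi(y)$ exist and are equal. There are exactly $|\phi(x)\cap\psi(y)|$ matches. Colour $(x,y)$ by its set of matches together with the two sizes $|\phi(x)|$ and $|\psi(y)|$.

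The number of colours is bounded in terms of $k$ and $|I|$. So if $n$ is large enough in terms of $k$ and $|I|$, Lemma~\ref{lem:invariance} makes the colouring invariant on a subgrid of $G$ of side $3$. We label this subgrid as $\{-1,0,1\}^J$, preserving the order. For $S\subseteq J$, let $M(S)$ be the set of matches shared by its pairs $x\le y$ with $\Delta(x,y)=S$. All its pairs $(x,x)$ have the same colour, so the sizes $\alpha\coloneqq|\phi(x)|$ and $\beta\coloneqq|\psi(x)|$ are constant on it.

\begin{claim}\label{claim:union}
$M(X\cup Y)=M(X)\cap M(Y)$ for all $X,Y\subseteq J$.
\end{claim}
\begin{proof}
Fix $(a,b)\in[\alpha]\times[\beta]$, and write $\one_X$ for the characteristic vector of $X$. Let $u(X)$ be the $a$-th smallest element of $\phi(-\one_X)$, and let $v(Y)$ be the $b$-th smallest element of $\psi(\one_Y)$. The points $-\one_X\le\one_Y$ differ exactly on $X\cup Y$, so for all $X,Y\subseteq J$,
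\[
u(X)=v(Y)\quad\iff\quad(a,b)\in M(X\cup Y).
\]
If $(a,b)\in M(S)$ and $X\subseteq S$, then $u(X)=v(S)=u(S)=v(X)$, so $(a,b)\in M(X)$. This proves the inclusion $\subseteq$. Conversely, let $(a,b)\in M(X)\cap M(Y)$. By what we just proved, $(a,b)\in M(\emptyset)$ as well. Hence $u(X)=v(\emptyset)=u(\emptyset)=v(Y)$, so $(a,b)\in M(X\cup Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
For $i\in J$ put $A_i\coloneqq M(\emptyset)\setminus M(\{i\})$. Claim~\ref{claim:union} gives $M(S)=M(\emptyset)\setminus A_S$ for all $S\subseteq J$. Thus points $x\le y$ of the subgrid with $\Delta(x,y)=S$ satisfy
\[
\dist(\phi(x),\psi(y))=\alpha+\beta-2|M(S)|=\delta+2|A_S|,
\]
where $\delta\ge0$ is the distance obtained for $S=\emptyset$. So a set $S\subseteq J$ is accepted if and only if $|A_S|=t$, where $t\coloneqq(k-\delta)/2\le k$. Each $i\in J$ lies in an accepted set, and hence $|A_i|\le k$.

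For $i\notin J$, let $A_i$ be any set of size $k+1$. A set $S\not\subseteq J$ is not accepted and has $|A_S|>t$, so the equivalence holds for these sets too.
\end{proof}

\section{Separation from $k$-Hamming Distance}\label{sec:separation}

\subsection{Definitions: Protocols, Shapes, and Sunflowers}

An \emph{$\HD_k$-oracle protocol} is a binary decision tree with a $k$-query at each inner node and an output at each leaf. The number of queries it makes is its depth. This is the model of \cite{FGHH25}. Ordinary one-bit messages and tests of the form $\dist\le k$ can be simulated by at most $k+1$ queries each, so allowing them would not affect Theorem~\ref{thm:main}.

A set of cells of the table $[R]\times[L]$ has \emph{shape} $\{a,b\}$ if it consists of $a$ cells in one row and $b$ cells in another.

A list of sets is a \emph{sunflower} with \emph{kernel} $K$ if any two of its entries intersect exactly in $K$. The sunflower lemma \cite{ER60} states that for all $W$ and $P$ there is $L$ such that every list of $L$ sets of size at most $W$, with repetitions allowed, has $P$ entries forming a sunflower.

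\subsection{Two Shapes with Equal Union Sizes}

\begin{lemma}\label{lem:shapes}
For all $q,w\ge1$ there is a table $I=[R]\times[L]$ with the following property. For any $q$ families $(A^1_i)_{i\in I},\dots,(A^q_i)_{i\in I}$ of sets of size at most $w$, there are $S\subseteq I$ of shape $\{2,2\}$ and $S'\subseteq I$ of shape $\{1,3\}$ such that $|A^j_S|=|A^j_{S'}|$ for all $j\in[q]$.
\end{lemma}
\begin{proof}
Let $R\coloneqq(w+1)^q+1$. For each column $\ell$, let $U_\ell$ be the union of the sets $A^j_{\rho,\ell}$ over all $j$ and all rows $\rho$. It has size at most $W\coloneqq qRw$. For $L$ large enough, more than $3(2^W(w+1))^{qR}$ of the sets $U_\ell$ form a sunflower, with a kernel $K$ of size at most $W$. By the pigeonhole principle, four of these columns, say $\ell=1,2,3,4$, agree on all of the data
\[
K^j_\rho\coloneqq A^j_{\rho,\ell}\cap K
\qquad\text{and}\qquad
p^j_\rho\coloneqq|A^j_{\rho,\ell}\setminus K|
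\qquad\qquad(j\in[q],\ \rho\in[R]).
\]
By the choice of $R$, there are two rows $\rho\ne\sigma$ with $p^j_\rho=p^j_\sigma$ for all $j$. Take
\[
S\coloneqq\{(\rho,1),(\rho,2),(\sigma,3),(\sigma,4)\},
\qquad
S'\coloneqq\{(\rho,1),(\sigma,2),(\sigma,3),(\sigma,4)\}.
\]
Both $A^j_S$ and $A^j_{S'}$ meet $K$ in $K^j_\rho\cup K^j_\sigma$. Sets from different columns of the sunflower are disjoint outside $K$, so both unions have exactly $4p^j_\rho$ elements outside $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\coloneqq2^c$. Take $I=[R]\times[L]$ from Lemma~\ref{lem:shapes} with $w=k+1$, then $n$ from Lemma~\ref{lem:structure}, and then $N$ from Lemma~\ref{lem:invariance} with $C=2^q$. Let $d\ge\max(R,LN)$.

Regard each table $x\in[N]^I$ as a $d\times d$ Boolean matrix, by replacing each entry $a$ with the $a$-th unit row vector in $\zo^N$ and padding with zeros. Each cell of $\Delta(x,y)$ contributes $2$ to the distance in its row. So shape $\{2,2\}$ gives signature $\{4,4\}$, and shape $\{1,3\}$ gives signature $\{2,6\}$.

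A protocol of depth at most $c$ contains at most $q$ queries in total; add arbitrary ones to make exactly $q$. Colour each pair in $[N]^I\times[N]^I$ by the answers to all of them. By Lemma~\ref{lem:invariance}, all the queries are invariant on one subgrid of side $n$. By Lemma~\ref{lem:structure}, the answer of the $j$-th query on points $x\le y$ of this subgrid is determined by $|A^j_{\Delta(x,y)}|$, for some sets $A^j_i$ of size at most $k+1$.

Take $S,S'$ from Lemma~\ref{lem:shapes}, and choose $x\le y$ and $x'\le y'$ in the subgrid with $\Delta(x,y)=S$ and $\Delta(x',y')=S'$. Every query gives the same answer on these two pairs, so the protocol gives the same output. But their signatures are $\{4,4\}$ and $\{2,6\}$.
\end{proof}

\section{The Invariance Lemma}\label{sec:invariance}

Ramsey's theorem \cite{Ram30} states that for all $e$, $h$, and $C'$, and all large enough $N$, every colouring of the $e$-element subsets of $[N]$ with $C'$ colours is constant on the $e$-element subsets of some $h$-element set.

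\begin{proof}[Proof of Lemma~\ref{lem:invariance}]
The case $I=\emptyset$ is trivial, so let $I=[s]$ with $s\ge1$, and let $\chi$ be the given colouring. To each subset $\{a_1<b_1<\dots<a_s<b_s\}$ of $[N]$ assign the list
\[
\bigl(\chi(a,a^S)\bigr)_{S\subseteq I},
\]
where $a=(a_1,\dots,a_s)$, and $a^S$ is obtained from $a$ by replacing $a_i$ with $b_i$ for each $i\in S$. There are at most $C^{2^s}$ possible lists. By Ramsey's theorem, some set of $s(n+1)$ numbers has the same list on all its $2s$-element subsets. Cut this set into $s$ consecutive blocks of size $n+1$, and let $V_i$ be the $i$-th block without its largest element.

Let $x\le y$ be points of $V_1\times\dots\times V_s$, and let $S=\Delta(x,y)$. Put $a=x$. Let $b_i=y_i$ for $i\in S$, and let $b_i$ be the largest element of the $i$-th block for $i\notin S$. Then $a_1<b_1<\dots<a_s<b_s$ and $(x,y)=(a,a^S)$. Hence $\chi(x,y)$ is the entry indexed by $S$ in the common list, and depends only on~$S$.
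\end{proof}

\end{document}
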